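# A direct proof of Treviño's theorem on Frenkel–Kontorova equilibria on quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treviño showed that a generalized Frenkel–Kontorova model on a quasicrystal has equilibria of any prescribed type when the potential is strong and has a nondegenerate critical point. His proof, and the later one of Du and Su, first construct a uniformly controlled family of local inverses of the gradient of the potential. We give a one-page proof without that stage, using only the mean value inequality and the contraction principle. His theorem for self-affine quasicrystals follows by a substitution. Uniqueness in these theorems must be understood locally, since it is false as printed. We determine exactly when local uniqueness holds for all codes.

## 1. Setting and theorem

We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $B(x,s)$ for a closed ball. A *configuration* is a map $u:\mathbb Z^r\to\mathbb R^d$, and $\|u\|=\sup_i|u_i|$. Fix a configuration $h$. We say that $u$ has *type $h$* if $\|u-h\|<\infty$.

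**The medium.** Let $\Lambda\subset\mathbb R^d$ be a Delone set, that is, a uniformly discrete and relatively dense set. Its pattern of radius $s$ at $x$ is $\Lambda_s(x)=(\Lambda-x)\cap B(0,s)$. We assume the following for every $s>0$.

- *Finite local complexity:* there are only finitely many patterns $\Lambda_s(p)$ with $p\in\Lambda$.
- *Repetitivity:* for each $p\in\Lambda$, the set of $q\in\Lambda$ with $\Lambda_s(q)=\Lambda_s(p)$ is relatively dense.

The potential $V\in C^2(\mathbb R^d)$ is *$\Lambda$-equivariant*: for some $\rho>0$, the equality $\Lambda_\rho(x)=\Lambda_\rho(y)$ implies $V(x)=V(y)$. Let $Z$ be the set of nondegenerate critical points of $V$. A *code* is a configuration with values in $Z$.

**The model.** The formal action is $\sum_B H_B(u)+\lambda\sum_iV(u_i)$. Here $B$ runs over a family of finite subsets of $\mathbb Z^r$ with at least two elements, and $H_B$ is a $C^2$ function of $(u_j)_{j\in B}$. Put
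$$W_i=\sum_{B\ni i}H_B,\qquad Q_i=\nabla_{u_i}W_i .$$
As in [T, §3], $W_i$ depends on finitely many sites, whose number may vary with $i$. An *equilibrium* is a solution of
$$Q_i(u)+\lambda\nabla V(u_i)=0\qquad(i\in\mathbb Z^r).\tag{E}$$

We assume Treviño's two hypotheses throughout.

- **(H1)** $Z\neq\varnothing$.
- **(H2)** For every $R>0$ there is $K(R)>0$ such that $|Q_i(u)|+\|D^2W_i(u)\|_{1,1}\le K(R)$ for all $i$ and all $u$ with $\|u-h\|\le R$. Here $\|\cdot\|_{1,1}$ is the sum of the absolute values of the matrix entries.

For $0<\varepsilon<1$, let $Z_\varepsilon$ be the set of $z\in Z$ whose Hessian $M=D^2V(z)$ satisfies
$$|M^{-1}|\le \frac1\varepsilon,\qquad |I-M^{-1}D^2V(x)|\le\frac12\quad\text{for all }x\in B(z,\varepsilon).\tag{1}$$
By continuity of $D^2V$ at $z$, every $z\in Z$ belongs to $Z_\varepsilon$ for all sufficiently small $\varepsilon$.

**Theorem 1.**

**(a)** *Let $a$ be a code with values in $Z_\varepsilon$ and $\|a-h\|\le R$. If $\lambda\ge 2K(R+1)/\varepsilon^2$, there is exactly one equilibrium $u$ with $\|u-a\|\le\varepsilon$. If $Z$ is locally finite, for example if $V$ is a Morse function, then $Z_\varepsilon=Z$ for all small $\varepsilon$, so this applies to all codes of type $h$.*

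**(b)** *Codes of type $h$ exist. There is $\lambda_0$ such that, for every $\lambda>\lambda_0$ and every code $a$ of type $h$, there is an equilibrium $u$ of type $h$ with $\|u-a\|<\infty$.*

**(c)** *For all $R,\delta>0$ there is $\lambda_1$ such that, for every $\lambda>\lambda_1$ and every code $a$ with $\|a-h\|\le R$, there is an equilibrium $u$ with $\|u-a\|\le\delta$.*

**Relation to the original statement.** Theorem 1 of [T] is the second sentence of (b), with $V\in C^3$ and with "a unique equilibrium" in place of "an equilibrium". Read literally, that uniqueness always fails. The proof in [T] aims at existence and uniqueness in a small ball around each code with $\|a-h\|\le R$.

Part (c) gives this local existence with no additional hypothesis. Part (a) gives the local uniqueness for all codes when $Z$ is locally finite, and Section 5 shows that this assertion is false otherwise. So each reading of the original theorem is proved in its full range of validity.

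## 2. Previous proofs and what is new

Continuing critical points of a strong potential to equilibria is the anti-integrable limit of Aubry and Abramovici [AA]; see also [MM, BT]. I know of two proofs for quasicrystals in arbitrary dimensions $r$ and $d$.

**Treviño [T]** applies the inverse function theorem at every point of $Z$. He invokes uniform bounds on the domains, derivatives and second-order Taylor remainders of the resulting local inverses $\mathcal K_z$ of $\nabla V$. He then argues that $u\mapsto(\mathcal K_{a_i}(-Q_i(u)/\lambda))_i$ is well defined and contracting. The argument is repeated for the self-affine theorem. The uniform bounds do not in fact follow from the hypotheses (see Section 5).

**Du and Su [DS]** give the cleanest previous proof that I know, and theirs is the version used in [AS]. They first establish an expansion inequality for $\nabla V$ near a relatively dense set of critical points. They then construct Lipschitz local inverses, using invariance of domain and the Jordan–Brouwer separation theorem. Finally they run the same contraction as in [T]. Their framework includes other almost-periodic potentials, but their theorem is stated for invariant interactions and linear $h$.

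**The simplification.** Both proofs solve two nonlinear problems in succession: they invert $\nabla V$, and then they solve the coupled equations. This remains so if the topology in [DS] is replaced by the inverse function theorem.

Here there is only one nonlinear problem, and solving it takes no more work than constructing a single local inverse. The two inequalities (1) are all that it needs. They concern only the shape of $V$ near one point, so repetitivity reproduces them throughout space with the same constants. No local inverses, uniform estimates for them, Taylor remainders or algebraic topology are needed.

The ingredients have precedents. The iteration in Lemma 2 is Newton's method with a frozen derivative, as in the textbook proof of the implicit function theorem. Knibbeler, Mramor and Rink [KMR, Theorem 3.1] use it for scalar periodic Morse potentials with invariant finite-range interactions. The recurrence of a critical point is used in [T, Lemma 1] and [DS, §4.2].

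Besides the shorter proof at Treviño's level of generality, the following are new to my knowledge:

- a proof of Theorem 1(c) that covers codes which are not uniformly nondegenerate;
- the deduction of [T, Theorem 2] by a substitution, without self-affinity;
- the exact criterion for local uniqueness around all codes.

## 3. The proof

### One contraction

**Lemma 2.** *Let $a$ have values in $Z_\varepsilon$, and let $X=\{u:\|u-a\|\le\varepsilon\}$. Let $P$ map $X$ to configurations, with*
$$\|P(u)\|\le\frac{\varepsilon^2}2,\qquad \|P(u)-P(v)\|\le\frac{\varepsilon^2}2\|u-v\|\qquad(u,v\in X).$$
*Then the system $\nabla V(u_i)+P_i(u)=0$, $i\in\mathbb Z^r$, has exactly one solution in $X$.*

*Proof.* Put $M_i=D^2V(a_i)$ and $g_i(x)=x-M_i^{-1}\nabla V(x)$. The solutions are exactly the fixed points of
$$T(u)_i=g_i(u_i)-M_i^{-1}P_i(u).$$
We have $g_i(a_i)=a_i$. By (1), $g_i$ is $\frac12$-Lipschitz on $B(a_i,\varepsilon)$ and $|M_i^{-1}|\le1/\varepsilon$. Hence, for $u,v\in X$,
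$$\|T(u)-a\|\le\frac\varepsilon2+\frac\varepsilon2,\qquad \|T(u)-T(v)\|\le\Big(\frac12+\frac\varepsilon2\Big)\|u-v\|.$$
Since $\varepsilon<1$, the map $T$ is a contraction of the complete metric space $X$ into itself. ∎

### Copies

Call $x'$ a *copy* of $x$ if $V(x'+\xi)=V(x+\xi)$ for all $|\xi|<1$. The derivatives of $V$ then agree too, so
$$x+\xi\in Z_\varepsilon\iff x'+\xi\in Z_\varepsilon\qquad\text{whenever }|\xi|+\varepsilon<1.\tag{2}$$
In particular, both $Z_\varepsilon$ and $Z$ are closed under taking copies.

**Lemma 3.** *There is $L>0$ such that every $x\in\mathbb R^d$ has a copy in every ball $B(y,L)$.*

*Proof.* Choose $c$ so that every point is within $c$ of $\Lambda$, and put $s=c+\rho+1$. There are finitely many patterns $\Lambda_s(p)$ with $p\in\Lambda$. By repetitivity there is therefore $\ell$ such that each of them occurs within $\ell$ of every point.

Take $p\in\Lambda\cap B(x,c)$ and $q\in\Lambda\cap B(y,\ell)$ with $\Lambda_s(q)=\Lambda_s(p)$, and put $x'=x+q-p$. For $|\xi|<1$ we have $B(x+\xi,\rho)\subset B(p,s)$, so $\Lambda_\rho(x'+\xi)=\Lambda_\rho(x+\xi)$. Thus $x'$ is a copy of $x$, and $|x'-y|\le c+\ell=:L$. ∎

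### Proof of Theorem 1

**(a)** The partial derivatives of $Q_i$ are entries of $D^2W_i$. Integrating them along the segment from $v$ to $u$ and using (H2) gives
$$\|Q(u)\|\le K(R),\qquad \|Q(u)-Q(v)\|\le K(R)\|u-v\|\tag{3}$$
whenever $\|u-h\|,\|v-h\|\le R$. The $\varepsilon$-ball around $a$ lies within $R+1$ of $h$. So Lemma 2 applies to $P=Q/\lambda$ and gives the unique equilibrium.

If $Z$ is locally finite, the finite set $Z\cap B(0,L)$ lies in $Z_\varepsilon$ for all small $\varepsilon$. Every point of $Z$ has a copy in this set, so $Z=Z_\varepsilon$.

**(b)** By (H1), choose $z$ and $\varepsilon$ with $z\in Z_\varepsilon$. Let $b_i$ be a copy of $z$ in $B(h_i,L)$. Then $b$ is a code with values in $Z_\varepsilon$ and $\|b-h\|\le L$. For $\lambda>\lambda_0:=2K(L+1)/\varepsilon^2$, part (a) gives an equilibrium $u$ with $\|u-h\|\le L+1$. It is at finite distance from every code of type $h$.

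**(c)** We may assume $\delta<1$. The bounded set $Z\cap B(0,L)$ has a finite subset $F$ such that each of its points is within $\delta/2$ of $F$. Choose $\varepsilon\le\delta/2$ with $F\subset Z_\varepsilon$.

Now let $a$ be any code with $\|a-h\|\le R$. Each $a_i$ has a copy $a_i'\in Z\cap B(0,L)$. Choose $\xi_i$ with $|\xi_i|\le\delta/2$ and $a_i'+\xi_i\in F$. By (2), the points $b_i=a_i+\xi_i$ lie in $Z_\varepsilon$, and $\|b-h\|\le R+1$. For $\lambda>\lambda_1:=2K(R+2)/\varepsilon^2$, part (a) gives an equilibrium within $\varepsilon$ of $b$, hence within $\delta$ of $a$. ∎

The interaction entered only through (3). The proof therefore also covers infinite-range interactions that satisfy (3).

## 4. The self-affine theorem

Let $A$ be a real $d\times d$ matrix whose eigenvalues all have modulus greater than $1$. Theorem 2 of [T] replaces $\lambda V(x)$ by $V(A^nx)$, where $A$ is the self-affinity matrix of $\Lambda$. The equilibrium equations become
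$$Q_i(u)+(A^n)^{\mathsf T}\nabla V(A^nu_i)=0.\tag{E$_n$}$$
Matrices act on configurations site by site. Call $a$ an *$n$-code* if $A^na$ is a code. Put $\mu_n=1/|A^{-n}|$, so that $\mu_n\to\infty$. No relation between $A$ and $\Lambda$ is needed below.

**Corollary 4.** *For $n$ with $\mu_n\ge1$, Theorem 1 holds for $(\mathrm E_n)$ after the following replacements: $\lambda$ becomes $\mu_n$, codes become $n$-codes, the condition $a_i\in Z_\varepsilon$ becomes $A^na_i\in Z_\varepsilon$, and $\|u-a\|$ becomes $\|A^n(u-a)\|$.*

*In particular, for all large $n$, every $n$-code of type $h$ is at finite distance from a solution of $(\mathrm E_n)$ of type $h$.*

*Proof.* With $w=A^nu$, the equations read $\nabla V(w_i)+P_i(w)=0$, where
$$P(w)=(A^{-n})^{\mathsf T}Q(A^{-n}w).$$
If $\|a-h\|\le R$ and $\|w-A^na\|\le\varepsilon$, then $\|A^{-n}w-h\|\le R+1$. By (3), on this ball both the norm and the Lipschitz constant of $P$ are at most $K(R+1)/\mu_n$. Lemma 2, centered at $A^na$, gives (a).

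For (b) and (c), construct $b$ as before, starting from $A^nh$ and $A^na$ respectively. Since $|A^{-n}|\le1$, the $n$-code $A^{-n}b$ is within $L$ of $h$ in the first case and within $R+1$ in the second. Apply (a) to it. ∎

## 5. The qualifications in Theorem 1 are necessary

This section is not used in the proofs above.

**Proposition 5.**

1. *For all large $\lambda$ there are uncountably many equilibria of type $h$. Hence the condition $\|u-a\|<\infty$ never singles out one of them.*
2. *Suppose $Z$ is not locally finite. Then for every $\delta>0$ there is a code $a$ with $\|a-h\|\le L$ that has at least two equilibria within distance $\delta$ for all large $\lambda$.*
3. *The threshold $\lambda_1$ in Theorem 1(c) cannot in general be chosen independently of $R$.*

*Proof.* (1) Take $z$ and $\varepsilon$ with $z\in Z_\varepsilon$, and a unit vector $e$. For each $i$ choose copies $z_i\in B(h_i,L)$ and $z_i'\in B(h_i+(2L+2)e,L)$ of $z$. Then $|z_i-z_i'|\ge2>2\varepsilon$. The uncountably many codes with $a_i\in\{z_i,z_i'\}$ lie within $3L+2$ of $h$ and have pairwise disjoint $\varepsilon$-balls. By Theorem 1(a), each of these balls contains an equilibrium once $\lambda\ge2K(3L+3)/\varepsilon^2$.

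(2) We may assume $\delta<1$. There are distinct $z,z'\in Z$ with $|z-z'|<\delta/2$. Replace $z$ by a copy and translate $z'$ by the same vector, so that $|z-h_0|\le L$. By (2), both points are still in $Z$. Choose $\varepsilon<|z-z'|/2$ with $z,z'\in Z_\varepsilon$.

Let $a_0=z$, and for $i\ne0$ let $a_i$ be a copy of $z$ in $B(h_i,L)$. Let $a'$ agree with $a$ except that $a'_0=z'$. The $\varepsilon$-balls around $a$ and $a'$ are disjoint, and both lie within $\delta$ of $a$. By Theorem 1(a), each contains an equilibrium for large $\lambda$.

(3) Take the classical chain: $r=d=1$, $\Lambda=2\pi\mathbb Z$, $V(x)=1-\cos x$, $h=0$ and $Q_i(u)=2u_i-u_{i-1}-u_{i+1}$. Every equilibrium satisfies $|Q_0(u)|\le\lambda$. Consider the code with $a_0=2\pi k$ and $a_i=0$ for $i\ne0$. If $\|u-a\|\le\delta$, then $Q_0(u)\ge4\pi k-4\delta$. For any fixed $\lambda$, this exceeds $\lambda$ when $k$ is large. ∎

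The situation in part 2 does occur. Let $d=1$ and $V(x)=\sum_{p\in\Lambda}f(x-p)$, where $f$ is smooth, has sufficiently small support, and satisfies
$$f'(x)=e^{-1/x^2}\sin(1/x)\qquad\text{for small }x\neq0.$$
Then $V$ is smooth and $\Lambda$-equivariant. For $p\in\Lambda$ and large $k$, the point $p+1/(k\pi)$ is critical, with $|V''|=(k\pi)^2e^{-(k\pi)^2}\neq0$ there. So $Z$ accumulates at $p$.

These second derivatives tend to zero. The local inverses of $V'$ therefore do not have the uniformly bounded derivatives used in [T, §4]. Theorem 1(c) nevertheless applies to every code of type $h$ for this potential.

## References

[AA] S. Aubry and G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990), 199–219.

[AS] Y. An and X. Su, *Phonon gap analysis for equilibria of perturbed almost-periodic Frenkel-Kontorova models*, arXiv:2602.10898 (2026).

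[BT] S. Bolotin and D. Treschev, *Anti-integrable limit*, Uspekhi Mat. Nauk 70 (2015), no. 6, 3–62; arXiv:1601.06093.

[DS] J. Du and X. Su, *Anti-integrable limits for generalized Frenkel-Kontorova models on almost-periodic media*, arXiv:2501.12142 (2025).

[KMR] V. Knibbeler, B. Mramor and B. Rink, *The laminations of a crystal near an anti-continuum limit*, Nonlinearity 27 (2014); arXiv:1305.7193.

[MM] R. S. MacKay and J. D. Meiss, *Cantori for symplectic maps near the anti-integrable limit*, Nonlinearity 5 (1992), 149–160.

[T] R. Treviño, *Equilibrium configurations for generalized Frenkel-Kontorova models on quasicrystals*, Comm. Math. Phys. 371 (2019); arXiv:1703.04811.
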